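\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[Compactness, hyperbolas and non-measurable sets]
{Compactness, hyperbolas and non-measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tardif proved in ZF that if a finite relational structure is compact
and does not have width $1$, then some subset of $\mathbb{R}^3$ is not
Lebesgue measurable. We give a short self-contained proof. In place of
the rotation groups of the Banach-Tarski paradox, it uses the hyperbolas
$(x+1/n)(y+1/n)=\tau$, where $\tau$ is transcendental. It works in every
dimension, including dimension one.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Join two real numbers by an edge when their distance is $3^k$ for some
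$k \in \mathbb{Z}$. The resulting graph has no odd cycles, so its finite
subgraphs are $2$-colourable. However, by a theorem of
Steinhaus~\cite{steinhaus}, every measurable set of positive measure
contains an edge. Thus, as Thomas~\cite{thomas} observed, a
$2$-colouring of the whole graph produces a non-measurable set.

The passage from finite subgraphs to the whole graph is an instance of
compactness. We say that a finite relational structure $A$ is
{\em compact} when a structure maps homomorphically to $A$ as soon as
all of its finite substructures do. Over the Zermelo-Fraenkel axioms ZF,
the strength of this assertion depends on $A$. K\'{a}tay, T\'{o}th and
Vidny\'{a}nszky~\cite{ktv} determined when it is as strong as the
ultrafilter axiom. At the other extreme, Rorabaugh, Tardif and
Wehlau~\cite{rtw} proved in ZF that the structures of width $1$ are
compact. Our subject is Tardif's theorem that all other structures share
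the behaviour seen in the opening example.

\begin{thm}[{\cite[Theorem 1.2]{tardif}}] \label{main}
In ZF, if some finite relational structure $A$ is compact and does not
have width $1$, then some subset of $\mathbb{R}^3$ is not Lebesgue
measurable.
\end{thm}

\noindent
To deal with an arbitrary $A$, one excludes all cycles rather than just
the odd ones. Translations commute, so they are no longer suitable.
Tardif starts from a free group of rotations of the sphere. He shows by
a geometric argument that a certain normal subgroup is dense, builds a
forest on the orbits of that subgroup, and proves that a family of
exceptional sets, indexed in part by products of generators, has measure
zero. Bodor~\cite{bodor} extended the theorem to promise problems.

There is a parallel line of work in descriptive set theory. For each $A$
not of width $1$, Thornton~\cite{thorntonborel} constructed a solvable
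Borel instance with no Baire measurable solution. Li, Shah, Snodgrass,
Thornton and Zhou~\cite{lsstz} deduced that ZF, if consistent, does not
prove the compactness of $A$; that argument concerns category rather
than measure. Thornton~\cite{thorntonlimits} also obtained solvable
instances on probability spaces with no measurable solution, using
ultraproducts and the independence numbers of random regular
hypergraphs.

The proof given here uses only the maps
$$ g_n(x) = \frac{\tau}{x+1/n} - \frac{1}{n}, \qquad n = 1, 2, \ldots, $$
where $\tau$ is transcendental. Substituting $\tau = 0$ shows that they
create no cycles, and letting $n \rightarrow \infty$ shows that
consecutive images of a set of positive measure overlap. Since the same
maps do both jobs, there is no need for a normal subgroup, a proof of
its density, a quotient, or the exceptional sets. We do not need the
existence of free groups of rotations or the rotation invariance of the
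measure either.

The general plan is Tardif's: unfold the power set structure of $A$ into
a forest, apply compactness, and finish with an argument of Steinhaus
type. The link between width $1$ and trees is due to Feder and
Vardi~\cite{federvardi}, and the use of acyclic hypergraphs without
definable colourings in this context is due to
Thornton~\cite{thorntonborel,thorntonlimits}. Sequences of free
generators that accumulate are a known source of acyclic graphs without
definable colourings; see Kechris, Solecki and Todorcevic~\cite{kst}.
Obtaining free fractional linear maps from transcendental coefficients
goes back at least to von Neumann~\cite{vonneumann}. Our contribution is
the choice of the maps $g_n$ and the short proof in ZF that they allow.

Sections~\ref{terminology} and~\ref{measure} contain the definitions and
one standard lemma on measure. Theorem~\ref{main} is proved in
Section~\ref{hyperbola}, and Section~\ref{comments} lists some variants.
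We work in ZF throughout.

\section{Terminology} \label{terminology}

Fix a finite set of relation symbols, each having a positive arity.
A {\em relational structure} $A$ consists of a nonempty set $V(A)$ and a
relation $R(A) \subseteq V(A)^r$ for each symbol $R$ of arity $r$.
A {\em constraint} of $A$ is a symbol $R$ together with a tuple in
$R(A)$. A {\em homomorphism} $\phi: C \rightarrow A$ is a map from
$V(C)$ to $V(A)$ that sends each relation $R(C)$ into $R(A)$. We call
$C'$ a {\em substructure} of $C$ if $V(C') \subseteq V(C)$ and
$R(C') \subseteq R(C)$ for each $R$.

For a finite structure $A$, the elements of the {\em power set
structure} $\U(A)$ are the nonempty subsets of $V(A)$. A tuple
$(S_1, \ldots, S_r)$ belongs to $R(\U(A))$ when, for each $j$, every
element of $S_j$ is the $j$-th entry of some tuple in
$R(A) \cap (S_1 \times \cdots \times S_r)$. We say that $A$ has
{\em width $1$} if $\U(A)$ admits a homomorphism to $A$.

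\section{Measurable sets} \label{measure}

A {\em box} is a product of three nonempty bounded open intervals. The
outer measure $\mu(E)$ of $E \subseteq \mathbb{R}^3$ is the infimum of
the total volumes of the sequences of boxes covering $E$. The set $E$ is
{\em measurable} if $\mu(Z) = \mu(Z \cap E) + \mu(Z \setminus E)$ for
all $Z \subseteq \mathbb{R}^3$. Countable additivity is not available in
ZF, and we use only that $\mu$ is monotone, finitely subadditive, and
equal to the volume on boxes.

Put $Q = (1,2)^3$, and for $Y \subseteq \mathbb{R}$ put
$\widehat{Y} = Y \times (1,2)^2$. If $Y = \{y_1, y_2, \ldots\}$ is
countable, then $\mu(\widehat{Y}) = 0$, as we see by covering $y_i$ with
the interval of length $\epsilon/2^i$ centred at it. The next lemma is
standard; we prove it to show that no choice is involved.

\begin{lem} \label{density}
Let $E \subseteq Q$ be measurable with $\mu(E) > 0$, and let
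$0 < \epsilon < 1$. Then some box $B \subseteq Q$ satisfies
$\mu(B \setminus E) < \epsilon \mu(B)$.
\end{lem}
\begin{proof}
Otherwise, measurability gives $\mu(B \cap E) \leq (1-\epsilon)\mu(B)$
for every box $B \subseteq Q$, and hence, intersecting with $Q$, for
every box $B$. Let $B_1, B_2, \ldots$ be boxes of finite total volume
$v$ that cover $E$. For every $k$,
$$ \mu(E) \leq \sum_{i \leq k} \mu(B_i \cap E) + \sum_{i > k} \mu(B_i)
   \leq (1-\epsilon) v + \sum_{i > k} \mu(B_i). $$
Thus $\mu(E) \leq (1-\epsilon)v$. Taking the infimum over all covers, we
get $\mu(E) \leq (1-\epsilon)\mu(E)$, which is impossible.
\end{proof}

\section{Hyperbola forests} \label{hyperbola}

Fix a transcendental number $\tau > 0$, and let $X$ be the set of real
numbers that are transcendental over $\mathbb{Q}(\tau)$. The set
$\mathbb{R} \setminus X$ is countable: list the nonzero polynomials over
$\mathbb{Q}(\tau)$, and the real roots of each one in increasing order.
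For $n \geq 1$ and $x \neq -1/n$, let
$$ g_n(x) = \frac{\tau}{x+1/n} - \frac{1}{n}. $$
The equation $y = g_n(x)$ says that $(x+1/n)(y+1/n) = \tau$. This is
symmetric in $x$ and $y$ and has coefficients in $\mathbb{Q}(\tau)$, so
$g_n$ is its own inverse and maps $X$ onto $X$.

\begin{lem} \label{free}
Let $n_1, \ldots, n_k$ be positive integers, with $k \geq 1$ and
$n_i \neq n_{i+1}$ for all $i < k$. Then
$g_{n_k} \cdots g_{n_1}(x) \neq x$ for every $x \in X$.
\end{lem}
\begin{proof}
Since $x$ and $\tau$ are algebraically independent, we may regard the
elements of $\mathbb{Q}(x,\tau)$ as rational functions of an
indeterminate $\tau$ over $\mathbb{Q}(x)$. If such a function $y$ has a
finite value other than $-1/n$ at $\tau = 0$, then $g_n(y)$ has the
value $-1/n$ there. Hence at $\tau = 0$, the functions
$$ x, \quad g_{n_1}(x), \quad g_{n_2}g_{n_1}(x), \quad \ldots, \quad
   g_{n_k} \cdots g_{n_1}(x) $$
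take the values $x, -1/n_1, -1/n_2, \ldots, -1/n_k$ respectively. The
first value is irrational and the last is rational.
\end{proof}

Now let $A$ be a finite structure that does not have width $1$. Then
$\U(A)$ has at least one constraint, and only finitely many. Write their
tuples one after the other, and repeat this list forever. We obtain a
sequence $S_1, S_2, \ldots$ of elements of $\U(A)$, with its indices cut
into consecutive {\em blocks}. Each block
$\beta = \{n+1, \ldots, n+r\}$ spells out a constraint
$$ (S_{n+1}, \ldots, S_{n+r}) \in R_\beta(\U(A)), $$
and every constraint of $\U(A)$ is spelled out by infinitely many
blocks. We define a structure $C$ on $X \times V(\U(A))$ as follows. For
each $x \in X$ and each block $\beta = \{n+1, \ldots, n+r\}$, we put in
$R_\beta(C)$ the tuple
$$ e(x,\beta) = \bigl( (g_{n+1}(x), S_{n+1}), \ldots,
   (g_{n+r}(x), S_{n+r}) \bigr). $$

\begin{lem} \label{finitehom}
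Every finite substructure of $C$ admits a homomorphism to $A$.
\end{lem}
\begin{proof}
Let $T$ be the bipartite multigraph with the pairs $(x,\beta)$ on one
side and the elements of $C$ on the other, in which an edge labelled $m$
joins $(x,\beta)$ to $(g_m(x),S_m)$ for each $m \in \beta$. Crossing an
edge labelled $m$, in either direction, applies $g_m$ to the first
coordinate. An edge is determined by its label and either one of its
ends, so distinct edges with a common end have distinct labels. By
Lemma~\ref{free}, $T$ has no cycles, not even of length two.

Given a finite substructure $C'$ of $C$, consider the finite subforest
of $T$ induced by the elements of $C'$ and one pair $(x,\beta)$
representing each constraint of $C'$. Root each component at an element
of $C'$. We assign values $\psi(y,S) \in S$, starting arbitrarily at the
roots and moving outwards. When we reach a pair $(x,\beta)$, exactly one
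entry of $e(x,\beta)$ has a value. By the definition of $\U(A)$, this
value extends to a tuple in
$R_\beta(A) \cap \prod_{m \in \beta} S_m$, which supplies the values of
the other entries. After finitely many steps, $\psi$ is a homomorphism
from $C'$ to $A$.
\end{proof}

The convergence of the maps $g_n$ gives the following version of
Steinhaus's theorem.

\begin{lem} \label{overlap}
Let $Y \subseteq X \cap (1,2)$ be such that $\widehat{Y}$ is measurable
and $\mu(\widehat{Y}) > 0$, and let $r \geq 1$. For every sufficiently
large $n$, there exists $x \in X$ such that
$g_{n+1}(x), \ldots, g_{n+r}(x)$ all belong to $Y$.
\end{lem}
\begin{proof}
Let $g_m$ act on the points of $Q$ through their first coordinate. On
$(1,2)$ we have $-\tau < g_m' < 0$, so $g_m$ sends each box in $Q$ to a
box of at most $\tau$ times its volume. Therefore
$\mu(g_m(Z)) \leq \tau \mu(Z)$ for all $Z \subseteq Q$.

By Lemma~\ref{density}, there is a box $B = (a,b) \times P \subseteq Q$
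with $\mu(B \setminus \widehat{Y}) < \mu(B)/(4r)$. As $m$ grows, the
endpoints of the interval $g_m((a,b))$ tend to $\tau/b$ and $\tau/a$.
These are more than $\tau(b-a)/4$ apart, since $ab < 4$. Hence there is
a box $B'$ of volume $\tau\mu(B)/4$ that lies in $g_m(B)$ for all large
$m$. For such $m$,
$$ \mu\bigl(B' \setminus g_m(\widehat{Y})\bigr)
   \leq \mu\bigl(g_m(B \setminus \widehat{Y})\bigr)
   < \frac{\tau\mu(B)}{4r} = \frac{\mu(B')}{r}. $$
So $r$ of the sets $B' \setminus g_m(\widehat{Y})$ cannot cover $B'$.
For large $n$, the sets $g_{n+1}(Y), \ldots, g_{n+r}(Y)$ therefore have
a common point $x$. It is as required, because each $g_m$ is an
involution of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $A$ is compact, Lemma~\ref{finitehom} yields a homomorphism
$\phi: C \rightarrow A$. For each of the finitely many maps
$f: V(\U(A)) \rightarrow V(A)$, let
$$ Y_f = \{ y \in X \cap (1,2) : \phi(y,S) = f(S)
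   \mbox{ for all } S \in V(\U(A)) \}. $$
As $\mathbb{R} \setminus X$ is countable, the sets $\widehat{Y_f}$ cover
$Q$ up to a set of outer measure $0$. Fix $f$ with
$\mu(\widehat{Y_f}) > 0$. We claim that $\widehat{Y_f}$ is not
measurable.

Suppose that it is, and consider any constraint of $\U(A)$. It is
spelled out by blocks $\beta = \{n+1, \ldots, n+r\}$ with $n$
arbitrarily large. By Lemma~\ref{overlap}, there are such a block and a
point $x \in X$ with $g_{n+1}(x), \ldots, g_{n+r}(x) \in Y_f$. Then
$$ (f(S_{n+1}), \ldots, f(S_{n+r})) = \phi(e(x,\beta)) \in R_\beta(A). $$
Thus $f$ is a homomorphism from $\U(A)$ to $A$, contrary to the
hypothesis that $A$ does not have width $1$.
\end{proof}

\section{Concluding comments} \label{comments}

The second and third coordinates of $\mathbb{R}^3$ play no part in the
argument. With $Q = (1,2)^d$ and $\widehat{Y} = Y \times (1,2)^{d-1}$,
the same proof gives a non-measurable subset of $\mathbb{R}^d$ for every
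$d \geq 1$. In particular, one of the sets $Y_f$ is itself a
non-measurable set of real numbers.

In the last step, we used no property of the target of $\phi$ other than
its finiteness and the absence of a homomorphism from $\U(A)$ to it. So
let $A'$ be a finite structure to which $\U(A)$ does not map, and
suppose that a structure maps to $A'$ whenever all of its finite
substructures map to $A$. Then $C$ maps to $A'$, and again there is a
non-measurable set. This recovers the extension to promise problems
in~\cite{bodor}.

Finally, the same structure $C$ serves for category. If
$Y \subseteq X \cap (1,2)$ is nonmeagre and has the Baire property, then
it is comeagre in some interval $(a,b) \subseteq (1,2)$. For large $m$,
the sets $g_m(Y)$ are comeagre in a common interval, so any $r$ of them
intersect. This is the conclusion of Lemma~\ref{overlap}. Since some
$Y_f$ is nonmeagre, the hypotheses of Theorem~\ref{main} also yield a
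set without the Baire property, which is the obstruction used
in~\cite{thorntonborel,lsstz}.

\end{document}
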